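\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\title[Lagrangian F-instability from the first variation]
{Lagrangian F-instability of closed Lagrangian self-shrinkers from the first variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of the theorem of Li and Zhang that a closed Lagrangian self-shrinker with $b_1\geq 2$ cannot be Lagrangian F-stable. The proof rests on the first variation formula and on the fact that the Maslov class does not change under deformation. It uses neither the Jacobi operator nor the Gauss, Codazzi and Weitzenb\"ock identities. One further computation recovers the results of Li and Zhang on Hamiltonian F-stability.
\end{abstract}

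\maketitle

\section{Introduction}

An immersion $x:\Sigma^n\to\mathbb{R}^N$ is a self-shrinker, extinct at $(x_0,t_0)$, if its mean curvature vector satisfies
$$H=-\frac{(x-x_0)^\perp}{2t_0}.$$
By Huisken's monotonicity formula \cite{Huisken}, such immersions model the Type-I singularities of the mean curvature flow. They are the critical points of the F-functional
$$F_{x_0,t_0}(x)=(4\pi t_0)^{-\frac n2}\int_\Sigma e^{-\frac{|x-x_0|^2}{4t_0}}d\mu .$$
After a translation and a dilation we may, and always do, take $(x_0,t_0)=(0,1)$. Since translations and dilations themselves lower $F_{0,1}$, Colding and Minicozzi \cite{CM} introduced F-stability, in which the center $x_0$ and the scale $t_0$ are allowed to follow the deformation.

Throughout, $\Sigma$ is closed and connected, not necessarily orientable, and $b_1$ is its first Betti number. Let $J$ be multiplication by $i$ on $\mathbb{C}^n$ and let $\overline\omega=\langle J\cdot,\cdot\rangle$. An immersion $x:\Sigma^n\to\mathbb{C}^n$ is Lagrangian if $x^*\overline\omega=0$. A Lagrangian deformation of $x$ is a smooth family of Lagrangian immersions $\phi_s$ with $\phi_0=x$. It is Hamiltonian if the $1$-forms $\overline\omega(\partial_s\phi_s,d\phi_s)$ are exact. As in \cite{LZ}, a Lagrangian self-shrinker is \emph{Lagrangian F-stable} if each Lagrangian deformation admits paths $x_s$ through $0$ and $t_s$ through $1$ for which
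$$F'':=\frac{d^2}{ds^2}\Big|_{s=0}F_{x_s,t_s}(\phi_s)\geq 0 .$$
It is \emph{Hamiltonian F-stable} if this holds for each Hamiltonian deformation. Our purpose is to give a simpler proof of the main theorem of \cite{LZ}.

\begin{theorem}[Li--Zhang]\label{thm1}
If a closed Lagrangian self-shrinker has $b_1\geq2$, then it is not Lagrangian F-stable.
\end{theorem}

The idea is as follows. On a Lagrangian immersion, the negative gradient $H+\frac12x^\perp$ of $F_{0,1}$ corresponds to a closed $1$-form $\sigma$, a combination of the Maslov form and the Liouville form. Move the self-shrinker in the direction of a closed $1$-form $\theta$. The Maslov class stays fixed while the Liouville class moves, and the result is that $\dot\sigma=\theta+(\text{an exact form})$. If $\theta$ is orthogonal to the exact forms, the second derivative of $F_{0,1}$ is therefore $-\|\theta\|^2$. All the derivatives of $\theta$ sit in the exact form, which we never have to compute.

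The exact form is also easy to compute, and this gives the other theorems of \cite{LZ}. Put $f=\frac{|x|^2}{4}$ and $\Delta_f=\Delta-\frac12\langle x,\nabla\cdot\rangle$. Let $\lambda_1<\lambda_2<\cdots$ be the distinct positive eigenvalues of $-\Delta_f$, and let $\Lambda=\{\langle x,w\rangle: w\in\mathbb{C}^n\}$.

\begin{theorem}[Li--Zhang]\label{thm2}
A closed Lagrangian self-shrinker with $b_1=1$ is Lagrangian F-stable exactly when it is Hamiltonian F-stable.
\end{theorem}

\begin{theorem}[Li--Zhang; see also \cite{Yang}]\label{thm3}
For a closed Lagrangian self-shrinker the following are equivalent.
\begin{itemize}
\item[(1)] It is Hamiltonian F-stable.
\item[(2)] $\lambda_1=\frac12$, with eigenspace $\Lambda$, and $\lambda_2\geq1$.
\item[(3)] $\int_\Sigma|du|^2e^{-f}d\mu\geq\int_\Sigma u^2e^{-f}d\mu$ for every smooth $u$ orthogonal in $L^2(e^{-f}d\mu)$ to the constants and to $\Lambda$.
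\end{itemize}
\end{theorem}

The proof of Theorem \ref{thm1} in \cite{LZ} starts from the general second variation formula of the F-functional (see also \cite{ALW,LeeLue}), which requires the variation of $H$ and a list of Gaussian integral identities. Following Oh \cite{Oh}, the Jacobi operator is then transferred to $1$-forms by the Weitzenb\"ock formula and the Gauss equation, and is tested on a twisted harmonic form. We keep this choice of test form, which is due to Li and Zhang, and replace the computations by Lemma \ref{key}. Other derivations of the Lagrangian second variation are known. Yang \cite{Yang} uses the Ricci identity and the Gauss equation. Su \cite{Su} uses the Weitzenb\"ock formula and the Gauss equation, and his formula underlies the recent classification of oriented F-stable Lagrangian shrinking surfaces by Lee and Lee \cite{LeeLee}.

Two works are closest to ours. Kajigaya and Kunikawa \cite{KK} find the full variation of the weighted mean curvature form in a K\"ahler manifold by tracing the variation of the second fundamental form. Lotay and Neves \cite{LN} linearize the self-expander equation, for exact deformations, by means of the Lagrangian angle and a primitive of the Liouville form. The rigidity of the Maslov class is also a familiar tool, for instance in the mean curvature flow of monotone Lagrangians \cite{GSSZ,Neves}. We therefore claim no novelty for the identities below. Our contribution is the observation that Theorem \ref{thm1} needs only the cohomology class of $\dot\sigma$, which the product rule supplies, and that the same lemma disposes of the center and the scale.

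Section 2 collects the standard facts that we use. Theorem \ref{thm1} is proved in Section 3, and Theorems \ref{thm2} and \ref{thm3} in Section 4.

\section{F-functional, Lagrangian angle, and first variational formula}

In this section we write the first variation of $F:=F_{0,1}$ in terms of $1$-forms and recall two existence statements. Nothing here is new.

Let $x:\Sigma\to\mathbb{C}^n$ be a Lagrangian immersion. For functions or $1$-forms on $\Sigma$ set
$$(a,b)=(4\pi)^{-\frac n2}\int_\Sigma\langle a,b\rangle e^{-f}d\mu,\qquad \|a\|^2=(a,a).$$
Orthogonality will refer to this product. To a vector field $Y:\Sigma\to\mathbb{C}^n$ we attach the $1$-form
$$\theta_Y=-\overline\omega(Y,dx)=\langle Y,Jdx\rangle .$$
Since $J$ maps the tangent space isometrically onto the normal space, we have $\langle\theta_Y,\theta_Z\rangle=\langle Y^\perp,Z^\perp\rangle$. Up to a constant factor, $\theta_x$ is the Liouville form. For a constant vector $y$, the form $\theta_y=-d\langle x,Jy\rangle$ is exact.

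Under a variation with velocity $Z$, the derivative of $e^{-f}d\mu$ is
$$\big[\operatorname{div}(e^{-f}Z^\top)-\langle H+\tfrac12x^\perp,Z\rangle e^{-f}\big]d\mu .$$
So the first variation formula reads
\begin{equation}\label{first}
DF_x(Z)=-(\sigma,\theta_Z),\qquad \sigma:=\theta_H+\tfrac12\theta_x ,
\end{equation}
and $x$ is a self-shrinker exactly when $\sigma=0$.

The Lagrangian angle $\beta:\Sigma\to\mathbb{R}/\pi\mathbb{Z}$ is the argument of $\det_{\mathbb{C}}(e_1,\dots,e_n)$, where $e_1,\dots,e_n$ is any real basis of the tangent space. It satisfies the classical identity $d\beta=\theta_H$ \cite{Morvan,HL}. Indeed, an orthonormal tangent frame is a unitary matrix $U$, and $h_{ijk}=\langle de_j(e_i),Je_k\rangle$ is symmetric in its three indices, so
$$d\beta(e_k)=\operatorname{Im}\operatorname{tr}\big(U^{-1}dU(e_k)\big)=\sum_jh_{kjj}=\sum_jh_{jjk}=\theta_H(e_k).$$
Hence
\begin{equation}\label{sigma}
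\sigma=d\beta+\tfrac12\langle x,Jdx\rangle .
\end{equation}

Now let $x$ be a self-shrinker, and let
$$Q(Y,Z)=\partial_r\partial_sF(x+sY+rZ)\big|_{r=s=0}$$
be the Hessian of $F$, a symmetric bilinear form on $C^\infty(\Sigma,\mathbb{C}^n)$. As $F$ is the integral of a smooth function of $(x,dx)$, the chain rule applies under the integral sign. Since $DF_x=0$, the second derivative of $F$ along any path through $x$ with velocity $Y$ is $Q(Y,Y)$. Let $\phi_s,x_s,t_s$ have velocities $X,y,h$ at $s=0$. From $F_{x_s,t_s}(\phi_s)=F\big((\phi_s-x_s)/\sqrt{t_s}\big)$ we get
\begin{equation}\label{FQ}
F''=Q(W,W),\qquad W=X-y-\tfrac h2x .
\end{equation}

The two existence statements are the following.

\smallskip
(A) \emph{The velocity $X$ of a Lagrangian deformation has $d\theta_X=0$. Conversely, every closed (resp.\ exact) $1$-form $\theta$ equals $\theta_X$ for some Lagrangian (resp.\ Hamiltonian) deformation with normal velocity $X$ at $s=0$.}

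The first assertion is the derivative of $\phi_s^*\overline\omega=0$. For the second, Weinstein's neighborhood theorem \cite{Weinstein}, applied to the zero section of the normal bundle, extends $x$ to a symplectic immersion $\Psi$ of a neighborhood of the zero section of $(T^*\Sigma,\sum dq^j\wedge dp_j)$ into $\mathbb{C}^n$. Take $\phi_s=\Psi\circ(s\theta)$, and reparametrize to remove the tangential velocity.

\smallskip
(B) \emph{The space $\mathcal H$ of closed $1$-forms orthogonal to all exact forms contains exactly one form in each de Rham class. Thus $\dim\mathcal H=b_1$.}

These are the twisted harmonic forms. Let $d_f^*$ be the adjoint of $d$ for $(\cdot,\cdot)$, so that $d_f^*d=-\Delta_f$ on functions. For closed $\alpha$, the condition $\alpha+du\in\mathcal H$ is the Poisson equation $\Delta_fu=d_f^*\alpha$. Since $(d_f^*\alpha,1)=0$, it has a smooth solution, unique up to a constant.

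\section{Lagrangian F-instability of closed Lagrangian self-shrinkers}

In this section we differentiate \eqref{sigma} and deduce Theorem \ref{thm1}. From now on $x$ is a closed Lagrangian self-shrinker, and a dot denotes $\partial_s$ at $s=0$.

\begin{lemma}\label{key}
Let $\phi_s$ be a Lagrangian deformation of $x$, with Lagrangian angles $\beta_s$ and velocity $Y=\dot\phi$. Then $v=\dot\beta+\frac12\langle x,JY\rangle$ is a single-valued function on $\Sigma$, and for every vector field $Z$,
\begin{equation}\label{QYZ}
Q(Y,Z)=-(\theta_Y+dv,\theta_Z).
\end{equation}
\end{lemma}

\begin{proof}
Two local branches of $\beta_s$ differ by a constant in $\pi\mathbb{Z}$, so $\dot\beta$ is single-valued. By \eqref{sigma} and the identity $d\langle x,JY\rangle=\langle x,JdY\rangle-\theta_Y$,
$$\dot\sigma=d\dot\beta+\tfrac12\theta_Y+\tfrac12\langle x,JdY\rangle=\theta_Y+dv .$$
Now $Q(Y,Z)$ is the derivative at $s=0$ of $DF_{\phi_s}(Z)$, which is given by \eqref{first}. Since $\sigma=0$ at $s=0$, only the derivative of $\sigma$ contributes, and $Q(Y,Z)=-(\dot\sigma,\theta_Z)$.
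\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The dilations $(1+s)x$ and the translations $x+sy$ do not change the tangent planes, so they have $\dot\beta=0$. Thus $dv=0$ for the former and $dv=-\frac12\theta_y$ for the latter, and \eqref{QYZ} gives
\begin{equation}\label{trivial}
Q(x,Z)=-(\theta_x,\theta_Z),\qquad Q(y,Z)=-\tfrac12(\theta_y,\theta_Z).
\end{equation}
In particular $Q(x,y)=2Q(y,x)$. As $Q$ is symmetric, $Q(x,y)=0$.

Since $\dim\mathcal H=b_1\geq2$, there is a nonzero $\theta\in\mathcal H$ orthogonal to $\theta_x$. By (A), choose a Lagrangian deformation whose velocity $X$ has $\theta_X=\theta$. The form $\theta$ is orthogonal to $\theta_x$ and to every exact form, including $\theta_y$. So \eqref{QYZ} and \eqref{trivial} give
$$Q(X,X)=-\|\theta\|^2,\qquad Q(x,X)=Q(y,X)=0 .$$
Hence all cross terms in \eqref{FQ} vanish, and for every choice of $x_s$ and $t_s$,
\[
F''=-\|\theta\|^2-\tfrac12\|\theta_y\|^2-\tfrac{h^2}{4}\|\theta_x\|^2<0 .\qedhere
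\]
\end{proof}

\section{Hamiltonian F-stability and the twisted Laplacian}

In this section, which is not needed for Theorem \ref{thm1}, we identify the function $v$ of Lemma \ref{key}. This recovers the second variation formula of \cite{LZ} (compare \cite{KK,LN,Su,Yang}), from which Theorems \ref{thm2} and \ref{thm3} follow by the decompositions used in \cite{LZ,Yang}.

\begin{proposition}\label{second}
In Lemma \ref{key} we have $v=-d_f^*\theta_Y$. Consequently
\begin{equation}\label{eigen}
d_f^*\theta_x=0,\qquad -\Delta_f\ell=\tfrac12\ell\quad\text{for }\ell\in\Lambda,
\end{equation}
and for a Lagrangian deformation with velocity $X$,
\begin{equation}\label{formula}
F''=\|d_f^*\theta_W\|^2-\|\theta_W\|^2,\qquad \theta_W=\theta_X+d\langle x,Jy\rangle-\tfrac h2\theta_x .
\end{equation}
\end{proposition}

\begin{proof}
Write $Y=JV+T$ with $V$ and $T$ tangent, so that $\theta_Y$ is dual to $V$. Let $e_1,\dots,e_n$ be orthonormal at $s=0$. Differentiating the identity $\beta_s=\arg\det_{\mathbb{C}}(d\phi_s(e_1),\dots,d\phi_s(e_n))$ gives
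$$\dot\beta=\sum_j\langle dY(e_j),Je_j\rangle=\operatorname{div}V+\theta_H(T).$$
Also $\langle x,JY\rangle=-\langle x,V\rangle+\theta_x(T)$. Since $\sigma=0$,
$$v=\operatorname{div}V-\tfrac12\langle x,V\rangle+\sigma(T)=-d_f^*\theta_Y .$$
For dilations $v=0$. For translations $v=\frac12\ell$ and $\theta_y=-d\ell$, where $\ell=\langle x,Jy\rangle$. This proves \eqref{eigen}. Finally, $W$ is the velocity of the Lagrangian deformation $(\phi_s-x_s)/\sqrt{t_s}$, so \eqref{formula} follows from \eqref{FQ} and \eqref{QYZ} with $Y=Z=W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The form $\theta_x=-2d\beta$ is closed, and it lies in $\mathcal H$ by \eqref{eigen}. It is nonzero, because $x^\perp=x\neq0$ where $|x|$ is largest. If $b_1=1$, every closed $1$-form is therefore $a\theta_x+du$ for some constant $a$ and function $u$. By \eqref{formula}, $F''$ takes the same value when $(\theta_X,y,h)$ is $(a\theta_x+du,y,h+2a)$ as when it is $(du,y,h)$. In view of (A), the two notions of stability coincide.
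\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $E$ be the space of smooth functions orthogonal to the constants and to $\Lambda$. By \eqref{eigen}, the splitting $C^\infty(\Sigma)=\mathbb{R}\oplus\Lambda\oplus E$ is orthogonal and is preserved by $\Delta_f$. Let $\theta_X=du$, split $u=c+\ell_0+u_1$ accordingly, and put $\ell=\langle x,Jy\rangle$. Then \eqref{eigen} and \eqref{formula} give
$$F''=\|\Delta_fu_1\|^2-\|du_1\|^2-\tfrac14\|\ell_0+\ell\|^2-\tfrac{h^2}4\|\theta_x\|^2 .$$
The maximum over $y$ and $h$ is attained at $\ell=-\ell_0$ and $h=0$. It equals $\sum_k\mu_k(\mu_k-1)c_k^2$, where the $\mu_k>0$ are the eigenvalues of $-\Delta_f$ on $E$ and the $c_k$ are the coefficients of $u_1$ in an orthonormal eigenbasis. So (1) holds if and only if every $\mu_k\geq1$. This condition is equivalent to (2), by \eqref{eigen} and because $\Lambda\neq0$. It is equivalent to (3) by the Rayleigh principle.
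\end{proof}

\end{document}
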